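\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\def\sat{\mathrm{sat}}
\def\ex{\mathrm{ex}}
\def\gmsat{\sat_g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Polynomial bounds for saturation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $F$-saturation game, Max and Min alternately add edges to an $n$-vertex graph, never creating $F$, until no move remains. Max wants many edges, and Min wants few. We show that either player can force dominating vertices when $F$ is locally dense. If $F$ is complete multipartite, with minimum degree $\delta$ and a part of size at least $\delta^2$, then exactly $\ceil{\delta/2}-1$ can be forced. As a result, there are complete multipartite graphs of every chromatic number $q\ge2$ whose games last between $n^{1+c}$ and $n^{2-c}$ moves, where $c=c(q)>0$, although the extremal number is quadratic when $q\ge3$. For $K_{s,t}$ with $s\ge3$ and $t\ge s^2$, the game is polynomially shorter than the extremal number, and even than random play. For $t\ge s\ge2$, it lasts $\Omega(n^{1+1/(2s^2)})$ moves. We also improve the Tur\'an bound by a constant factor for $K_r$ with $r\ge5$ and for almost every graph.
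\end{abstract}

\baselineskip 16pt

\section{Introduction}

A graph is {\em $F$-saturated} if it contains no copy of $F$ but adding any edge creates one. The most edges that such a graph can have on $n$ vertices is the {\em extremal number} $\ex(F;n)$. By the theorem of Erd\H{o}s and Stone~\cite{ES}, it is quadratic unless $F$ is bipartite. The fewest is the {\em saturation number} $\sat(F;n)$, which K\'aszonyi and Tuza~\cite{KT} proved is $O(n)$ for every $F$. Their construction starts from a few {\em dominating vertices}, meaning vertices adjacent to all others. When two players with opposite aims build the graph, the outcome falls somewhere in this wide gap.

\begin{definition}
In the {\em $F$-saturation game} on $K_n$, Max and Min start from $n$ isolated vertices and take turns adding an edge. A move is {\em legal} if it creates no copy of $F$, and play stops when no legal move exists. Max wants the final number of edges to be large, and Min wants it to be small. Its value under optimal play is $\gmsat(F,K_n)$.
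\end{definition}

\noindent
Our results hold whichever player starts. Throughout, $F$ is fixed, $n$ is large, and implied constants may depend on $F$.

F\"uredi, Reimer, and Seress~\cite{FRS} introduced this game for $F=K_3$ and proved a lower bound of order $n\log n$. Pra{\l}at and Verstra\"ete~\cite{PV} recently raised it to order $n(\log n)^2/\log\log n$. Bir\'o, Horn, and Wildstrom~\cite{BHW} gave the upper bound $(\frac{26}{121}+o(1))n^2$. Cranston, Kinnersley, O, and West~\cite{CKOW} defined the game for any forbidden graph and any host graph, and they studied the case $F=P_3$, where the players build a maximal matching.

For graphs with cycles, the basic question is the order of growth. Carraher, Kinnersley, Reiniger, and West~\cite{CKRW} proved the lower bound $\Omega(n^{13/12})$ for $C_4$ on the host $K_{n,n}$. Spiro~\cite{Spi} proved the upper bound $(\frac4{27}+o(1))n^2$ for each odd cycle of length at least $5$. More is known when several graphs are forbidden at once: the value is quadratic for $\{C_3,C_5\}$~\cite{Spi} and linear for many infinite families of cycles~\cite{EMM}; see also~\cite{HKNS}. We know of no earlier result, for a single $2$-connected graph $F$, that places $\gmsat(F,K_n)$ below $\ex(F;n)$ by a power of $n$.

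In this paper we obtain such bounds for a large class of graphs, by showing that dominating vertices can be forced against any opponent. Section~\ref{sec:process} develops the rule by which a player decides which vertex to attend to next. Section~\ref{sec:dom} turns the rule into a strategy. For an $f$-vertex graph with minimum degree $\delta$, it forces $\floor{\delta/(11+2\log_2(f/\delta))}$ dominating vertices. For a complete multipartite graph with a part of size at least $\delta^2$, it forces $\ceil{\delta/2}-1$, and we show that this is best possible.

Section~\ref{sec:upper} gives the upper bounds. Min gains a power of $n$ whenever $F$ is locally dense and becomes bipartite after deleting few vertices. Section~\ref{sec:lower} uses the same strategy for Max to prove lower bounds. Together they give our main result. If $F$ is complete multipartite with minimum degree $\delta$, and its two largest parts have sizes $s\ge\delta/2+1$ and $t\ge(\delta+1)^2$, then there are constants $c,C>0$ such that
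\[
c\,n^{1+1/(2s^2)}\ \le\ \gmsat(F,K_n)\ \le\ C\,n^{2-1/(\floor{\delta/2}+1)}.
\]
These graphs can have any chromatic number at least $2$. Thus neither the Erd\H{o}s--Stone theorem nor the K\'aszonyi--Tuza theorem gives the right exponent for the game. Our two exponents do not meet, and the method does not apply to $K_3$ or $K_4$. In particular, we do not determine the order of growth in the original triangle game.

Some ingredients are borrowed. Dominating vertices limit the rest of the graph as in~\cite{KT}, and~\cite{EMM} maintains dominating vertices within blocks. Charging an edge to its less loaded endpoint is the greedy rule of online load balancing~\cite{ANR}. Growth arguments like the one in Lemma~\ref{lem:dense} are familiar from dynamic graph orientation~\cite{KKPS}. The plan of building disjoint stars and then counting short paths comes from~\cite{CKRW}.

\section{The Promotion Process}\label{sec:process}

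To make $z$ dominating, a player must join each vertex $x$ to $z$ before $x$ lies in a subgraph that makes $xz$ illegal. She cannot keep up with the degrees. Each opposing move touches two vertices while she attends to one, so, as in the box game of Chv\'atal and Erd\H{o}s~\cite{CE}, some neglected vertices acquire large degree. Our goal in this section is a rule ensuring that no neglected vertex lies in a small dense subgraph. The idea is that when a vertex receives attention in place of a neighbor, it later passes attention back.

\begin{definition}\label{def:process}
Fix a positive integer $k$ and a {\em cap} $L\in\{2k,\infty\}$. The edges of a graph arrive one at a time. Each vertex $v$ has a {\em level} $\ell(v)$, initially $0$, and $v$ is {\em poor} while $\ell(v)<L$.

When an edge arrives, name its endpoints $u$ and $v$ so that $\ell(u)\le\ell(v)$. The edge is {\em charged} to $u$ and becomes a {\em debt} from $u$ to its {\em creditor} $v$. A debt is {\em outstanding} if it is unpaid and its creditor is poor. The arrival starts a {\em round} by promoting $u$. To {\em promote} a vertex $w$, increase $\ell(w)$ by $1$ and apply the relevant rule below.
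\begin{itemize}
\item If $\ell(w)\le k$, then the round ends.
\item If $\ell(w)>k$ and $w$ has an outstanding debt, then $w$ {\em pays} an outstanding debt whose creditor has least level, and that creditor is promoted.
\item If $\ell(w)>k$ and $w$ has no outstanding debt, then the round ends and is called {\em idle}.
\end{itemize}
\end{definition}

No debt is paid twice, so every round ends. An edge promotes its debtor when it arrives and its creditor if it is paid; there are no other promotions. Since levels never decrease, a debt that is outstanding now has been outstanding ever since it arrived.

\begin{lemma}\label{lem:basic}
The following statements hold after every round.\\
(a) Each vertex has at most $k$ outstanding debts.\\
(b) If $v$ is poor, then all but at most $\ell(v)$ of the edges at $v$ are outstanding debts to $v$.\\
(c) If $u$ has an outstanding debt to $v$, then $\ell(u)\le\ell(v)+k$.
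\end{lemma}
\begin{proof}
Each new debt of $u$ comes with a promotion of $u$, and each promotion beyond level $k$ pays an outstanding debt if there is one. Hence only the first $k$ promotions can increase the number of outstanding debts. This proves (a). It also shows that the bound holds for $u$ after each of its promotions, once any resulting payment is made.

For (b), every other edge at $v$ is charged to $v$ or is a paid debt to $v$, so it has promoted $v$.

For (c), let $a=\ell(v)$ and $b=\min\{k,a+1\}$, and suppose that $\ell(u)\ge a+k+1$. Call a debt of $u$ {\em early} if it arrived when $\ell(u)\le a$. There are at most $a+1$ early debts, and the debt to $v$ is one of them. Every other debt of $u$ has a creditor whose level exceeded $a$ when the debt arrived.

Consider the moment when $u$ completed its promotion to level $\max\{k,a+1\}$. All early debts had arrived, and at most $b$ of them were outstanding, including the debt to $v$. Since $\max\{k,a+1\}+b=a+k+1$, at least $b$ more promotions of $u$ followed. Each took $u$ above level $k$ while the debt to $v$ was outstanding, so each paid a debt to a vertex of level at most $a$. These $b$ debts were early and differed from the debt to $v$. Thus $b+1$ early debts were outstanding at the chosen moment, a contradiction.
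\end{proof}

Our first consequence concerns complete bipartite subgraphs with one large part. A vertex in the large part has only $k+1$ neighbors in such a subgraph, and we allow one edge to be missing, so there is no room for loss. The lemma also supplies idle rounds, which will give the player time for other work.

\begin{lemma}\label{lem:book}
Let $L=2k$ and $T\ge3k(k+1)+2$. Suppose that after some round the graph contains a subgraph $H$ obtained from $K_{k+1,T}$ by deleting at most one edge. Then every vertex of $H$ has level at least $k$, and at least $T-3k(k+1)-1$ rounds have been idle.
\end{lemma}
\begin{proof}
Let $Y$ and $W$ be the parts of $H$, with $|Y|=k+1$. Call a vertex $w\in W$ {\em typical} if it is adjacent to all of $Y$ and none of these $k+1$ edges has promoted a vertex of $Y$ to a level that is at most $3k$. There are at most $3k(k+1)$ such promotions, so at least $T-3k(k+1)-1$ vertices are typical. A typical vertex has paid no debt to $Y$, because a payment promotes a poor vertex.

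\medskip
{\bf Step 1:} {\it No typical vertex has an outstanding debt, and each accounts for a different idle round.}
Let $w$ be typical. Suppose first that some edge $wy$ with $y\in Y$ is charged to $y$. Both endpoints had level at least $3k$ when it arrived, so neither was poor. By Lemma~\ref{lem:basic}(c), a vertex of level at least $3k$ has no outstanding debt. Hence $w$ has none, and the round started by $wy$ was idle and ended at $y$.

Otherwise, $w$ has $k+1$ unpaid debts to $Y$. If every promotion of $w$ beyond level $k$ had paid a debt, then $w$ would have at most $k$ unpaid debts. Hence some idle round ended at $w$. At that time $w$ had level above $k$ and no outstanding debt. Since then, each new outstanding debt of $w$ has been paid at once.

The rounds found for different typical vertices are distinct. Those of the first kind start with different edges and end in $Y$, while those of the second kind end at different vertices of $W$.

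\medskip
{\bf Step 2:} {\it Every $y\in Y$ has level at least $2k$.}
Choose a typical vertex $w$. If $wy$ is charged to $y$, then $\ell(y)>3k$. Otherwise $wy$ is an unpaid debt from $w$. By Step 1 it is not outstanding, so $y$ is not poor.

\medskip
{\bf Step 3:} {\it Every $x\in W$ has level at least $k$.}
Suppose that $\ell(x)<k$. Since $x$ has at least $k$ neighbors in $Y$, Lemma~\ref{lem:basic}(b) gives a vertex $y\in Y$ with an outstanding debt to $x$. Now Lemma~\ref{lem:basic}(c) yields $\ell(y)<2k$, contradicting Step 2.
\end{proof}

In a general dense subgraph, a vertex of low level forces many other vertices to have fairly low levels. This cannot continue for long if the subgraph is small.

\begin{lemma}\label{lem:dense}
Let $L=\infty$. Suppose that after some round a vertex of level less than $k$ lies in a subgraph $H$ with minimum degree at least $D$. If $m\ge1$ and $D\ge(m+2)k-1$, then $|V(H)|\ge2^{m-1}(D-k+1)$.
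\end{lemma}
\begin{proof}
Let $U_i$ be the set of vertices of $H$ with level less than $ik$; by hypothesis, $U_1\ne\emptyset$. By Lemma~\ref{lem:basic}(b), each vertex of $U_i$ is the creditor of at least $D-ik+1$ outstanding debts in $H$. By Lemma~\ref{lem:basic}(c), the debtors lie in $U_{i+1}$. In particular, $|U_2|\ge D-k+1$.

For $2\le i\le m$ we have $D-ik+1\ge2k$. Each vertex has at most $k$ outstanding debts, so $k|U_{i+1}|\ge2k|U_i|$. Thus $|U_{m+1}|\ge2^{m-1}(D-k+1)$.
\end{proof}

\section{Forcing Dominating Vertices}\label{sec:dom}

We now convert promotions into moves. The player using the strategy is called {\em Builder}, and may be either Max or Min. The optional moves below are needed only in Section~\ref{sec:lower}.

\begin{definition}\label{def:strategy}
For $1\le j\le k$, the strategy $\Sigma(j,k,L)$ is as follows. Builder fixes a set $Z=\{z_1,\dots,z_j\}$ of vertices. Let $G$ be the current graph, and let $G'=G-Z$. She runs the promotion process on the edges of $G'$ in the order they are played.

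Suppose that her opponent's last move started a round that ended by promoting a vertex $w$ to level $k-j+i$, where $1\le i\le j$. If $wz_i$ is absent, then she plays it. Every other turn is {\em free}.

On a free turn, she plays a missing edge inside $Z$ if there is one. If not, then she plays a missing edge from $Z$ to $G'$. When $k>j$, she may replace the latter by an {\em optional move}, which joins an isolated vertex of $G'$ to another vertex of $G'$. Once all of $Z$ is dominating and she wants no more optional moves, she plays arbitrarily.

The strategy {\em succeeds} if, against any opponent and for any use of optional moves, these moves are legal and every vertex of $Z$ is dominating in the final graph.
\end{definition}

An optional move is charged to a vertex of level $0$, so its round ends with a promotion to level $1$. Since $1\le k-j$, it calls for no edge to $Z$. Every promotion to a level in $\{k-j+1,\dots,k\}$ therefore ends a round started by the opponent. Hence, after each move by Builder, every vertex of level at least $k$ is adjacent to all of $Z$.

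Call $(j,k,L)$ {\em safe} for $F$ if the following holds after every round of the process: whenever $|S|\le j$ and the graph contains a copy of $F-S$ with at most one edge deleted, every vertex of that copy has level at least $k$.

\begin{lemma}\label{lem:safe}
Suppose that $(j,k,L)$ is safe for $F$ and that $F$ has minimum degree at least $j+2$. If all missing edges inside $Z$ remain legal while Builder follows $\Sigma(j,k,L)$, then the strategy succeeds.
\end{lemma}
\begin{proof}
An optional move is legal, since it leaves one of its endpoints with degree at most $j+1$.

We claim that at all times every missing edge $xz$ with $x\in V(G')$ and $z\in Z$ is legal. If the opponent has just played an edge of $G'$, then let $G'_0$ be $G'$ without that edge; otherwise, let $G'_0=G'$. Consider the levels at the stage when the graph of the process was $G'_0$. Since $xz$ is missing, $x$ had level less than $k$.

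If $G+xz$ contains a copy of $F$, then this copy contains $x$. Deleting its vertices in $Z$ leaves a copy of some $F-S$ with $|S|\le j$. All but at most one of the remaining edges lie in $G'_0$. Safety now says that $x$ had level at least $k$, a contradiction.

Thus all prescribed moves are legal, and the game cannot end while an edge at $Z$ is missing.
\end{proof}

\begin{theorem}\label{thm:book}
Let $1\le j\le k$. If every vertex of $F$ lies in a copy of $K_{j+k+1,\,(2k+1)^2}$ in $F$, then $\Sigma(j,k,2k)$ succeeds.
\end{theorem}
\begin{proof}
The minimum degree of $F$ is at least $j+k+1\ge j+2$. Let $T=(2k+1)^2-j$, so that
\[
T-3k(k+1)-1=k^2+k-j\ge k^2.
\]
When $|S|\le j$, every vertex of $F-S$ lies in a copy of $K_{k+1,T}$ in $F-S$. By Lemma~\ref{lem:book}, the triple $(j,k,2k)$ is safe.

Suppose that at some time a missing edge inside $Z$ is illegal. Define $G'_0$ as in the proof of Lemma~\ref{lem:safe}. Then $G'_0$ contains $K_{k+1,T}$ with at most one edge deleted. By Lemma~\ref{lem:book}, at least $k^2$ of the rounds for $G'_0$ were idle. Each of these was started by the opponent and was followed by a free turn that Builder has already taken. Since $k^2\ge\binom j2$, she has already made $Z$ a clique, a contradiction. Now Lemma~\ref{lem:safe} applies.
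\end{proof}

The next result gives fewer dominating vertices but applies to many more graphs. For any graph $F$, one may take $d$ to be its minimum degree and $h$ to be its number of vertices.

\begin{theorem}\label{thm:general}
Suppose that every vertex of $F$ lies in a subgraph of $F$ with minimum degree at least $d$ and with at most $h$ vertices. If
\[
1\le j\le\frac{d}{11+2\floor{\log_2(h/d)}},
\]
then $\Sigma(j,2j,\infty)$ succeeds.
\end{theorem}
\begin{proof}
Let $k=2j$ and $m=\floor{\log_2(h/d)}+3$. The hypothesis says that $d\ge(2m+5)j$; in particular, $d\ge11j\ge j+2$.

Delete at most $j$ vertices and at most one edge from $F$. Every remaining vertex lies in a subgraph with at most $h$ vertices and minimum degree at least $D$, where $D=d-j-1\ge(m+2)k-1$. If such a vertex had level less than $k$, then Lemma~\ref{lem:dense} would give
\[
h\ge2^{m-1}(d-3j)\ge2^{m-2}d>h.
\]
Hence $(j,k,\infty)$ is safe.

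We next show that Builder makes $Z$ a clique at the start. Consider the first time that some vertex reaches level $j$. No debt has yet been paid, so the number of edges in the process equals the sum of the levels. The $j$ edges charged to this vertex lead to distinct vertices with levels at least $0,1,\dots,j-1$, respectively. Thus at least $\binom{j+1}2$ edges have arrived.

It follows that no level reaches $j$ during the first $\binom j2$ rounds, so Builder's turns are free until $Z$ is a clique. Up to that point $G$ has at most $j(j-1)$ edges, while $F$ has at least $\binom{d+1}2$. Hence the missing edges inside $Z$ are legal, and Lemma~\ref{lem:safe} applies.
\end{proof}

For complete multipartite graphs with a large part, Theorem~\ref{thm:book} is sharp. We write $\vee$ for the join of graphs.

\begin{theorem}\label{thm:exact}
Let $F$ be a complete multipartite graph with minimum degree $\delta\ge2$ whose largest part has size $t\ge\delta^2$. Either player can ensure that the final graph has at least $\ceil{\delta/2}-1$ dominating vertices. Either player can also ensure that it has at most this many.
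\end{theorem}
\begin{proof}
{\it Lower bound:} Let $j=\ceil{\delta/2}-1$; we may assume that $j\ge1$. The graph $F$ contains $K_{\delta,t}$ as a spanning subgraph, and $2j+1\le\delta$. Theorem~\ref{thm:book} applies with $k=j$.

{\it Upper bound:} Let $d=\floor{\delta/2}$ and $p=\ceil{\delta/2}$. The player builds $p+1$ disjoint copies of $K_d\vee\overline{K_t}$, one vertex at a time. He takes an isolated vertex and, on consecutive turns, joins it to the at most $d$ earlier vertices required, skipping edges already present. After any of his moves, this vertex has degree at most $d+(d-1)$, which is less than $\delta$. Hence his moves are legal. The construction takes a bounded number of turns, so isolated vertices remain available.

If the final graph had $p$ dominating vertices, then they would avoid one of the copies. Together with that copy they would span a graph containing $K_\delta\vee\overline{K_t}$, which contains $F$.
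\end{proof}

\section{Upper Bounds}\label{sec:upper}

Dominating vertices can stand in for any vertices of $F$, so they restrict the rest of the graph.

\begin{proposition}\label{prop:reduce}
If Min can force $j$ dominating vertices, and $S\subseteq V(F)$ with $|S|\le j$, then $\gmsat(F,K_n)\le\ex(F-S;n-j)+jn$.
\end{proposition}
\begin{proof}
A copy of $F-S$ avoiding the $j$ dominating vertices would extend to a copy of $F$.
\end{proof}

We use the theorem of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST} in the following form. If $A$ and $B$ are vertex sets, possibly equal, in a graph containing no $K_{s,t}$, then the number of adjacent pairs in $A\times B$ is at most
\begin{equation}\label{eq:kst}
(t-1)^{1/s}|A|\,|B|^{1-1/s}+(s-1)|B|.
\end{equation}
In particular, $\ex(K_{s,t};n)=O(n^{2-1/s})$.

\begin{theorem}\label{thm:upper}
Let $F$ be a complete multipartite graph with minimum degree $\delta\ge2$ whose two largest parts have sizes $s>\delta/2$ and $t\ge\delta^2$. Then
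\[
\gmsat(F,K_n)=O\bigl(n^{2-1/(\floor{\delta/2}+1)}\bigr).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exact}, Min can force $j$ dominating vertices, where $j=\ceil{\delta/2}-1$. There are $\delta-s$ vertices outside the two largest parts, and $\delta-s\le j$. Let $S$ consist of these and enough vertices from the part of size $s$ to make $|S|=j$. Then $F-S=K_{\floor{\delta/2}+1,\,t}$. Apply Proposition~\ref{prop:reduce} and~\eqref{eq:kst}.
\end{proof}

\begin{example}
For $t\ge9$, the games for $K_{1,2,t}$ and $K_{3,t}$ both last $O(n^{3/2})$ moves. The extremal numbers have orders $n^2$ and $n^{5/3}$, the latter by Brown's construction~\cite{Bro}.

More generally, let $s\ge3$ and $t\ge s^2$. When both players choose legal edges uniformly at random, the $K_{s,t}$-saturation game lasts $\Omega(n^{2-(s+t-2)/(st-1)})$ moves with high probability, by the work of Bohman and Keevash~\cite{BK}. Since
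\[
\frac{s+t-2}{st-1}\le\frac1s+\frac1t<\frac1{s-1}\le\frac1{\floor{s/2}+1},
\]
optimal play is shorter by a power of $n$ than random play, and hence also than $\ex(K_{s,t};n)$.
\end{example}

Theorem~\ref{thm:general} gives a polynomial saving without requiring a large part.

\begin{theorem}\label{thm:uppergen}
Let $F$ have $f$ vertices, each lying in a subgraph with minimum degree at least $d$ and with at most $h$ vertices, where $d\ge1$. If $F$ can be made bipartite by deleting at most $d/(11+2\floor{\log_2(h/d)})$ vertices, then $\gmsat(F,K_n)=O(n^{2-2/f})$.
\end{theorem}
\begin{proof}
Let $S$ be the deleted set. By Theorem~\ref{thm:general}, Min can force $|S|$ dominating vertices. Since $F-S$ is contained in some $K_{a,b}$ with $a\le f/2$, Proposition~\ref{prop:reduce} and~\eqref{eq:kst} give the bound.
\end{proof}

For example, this covers $K_{t,t}$ plus an edge when $t\ge13$. It also covers $H\vee K_{t,t}$ for any graph $H$ when $t\ge13|V(H)|$. In both cases every vertex lies in a copy of $K_{t,t}$, so we may take $d=t$ and $h=2t$.

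When $F$ is far from bipartite, dominating vertices still lower the leading coefficient.

\begin{corollary}
If $r\ge5$ and $j=\max\{1,\floor{(r-1)/11}\}$, then
\[
\gmsat(K_r,K_n)\le\Bigl(1-\frac1{r-j-1}\Bigr)\frac{n^2}2+O(n).
\]
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:reduce} and Tur\'an's theorem, it suffices to force $j$ dominating vertices. For $r\ge12$, use Theorem~\ref{thm:general} with $d=r-1$ and $h=r$.

For $5\le r\le11$, use $\Sigma(1,1,\infty)$. No vertex $x$ of level $0$ lies in a triangle. Indeed, by Lemma~\ref{lem:basic}, each neighbor of $x$ has level $1$, and its edge to $x$ is charged to it. An edge between two such neighbors would give one of them level at least $2$. Every vertex of $K_{r-1}$ still lies in a triangle after one edge is deleted, so $(1,1,\infty)$ is safe for $K_r$. There are no edges inside $Z$, and Lemma~\ref{lem:safe} applies.
\end{proof}

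\begin{corollary}
If $F$ has $f$ vertices, minimum degree at least $f/3$, and chromatic number at least $39$, then $\gmsat(F,K_n)\le(1-c)\,\ex(F;n)$ for some $c=c(F)>0$ and all large $n$. In particular, this holds for almost every graph $F$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:general}, with $h=f$ and $d$ the minimum degree, gives $\floor{f/39}$ dominating vertices. Let $S$ be a smallest color class in an optimal coloring of $F$. Then $|S|\le\floor{f/39}$ and $\chi(F-S)<\chi(F)$. The claim follows from Proposition~\ref{prop:reduce} and the Erd\H{o}s--Stone theorem, which states that $\ex(H;n)=(1-\frac1{\chi(H)-1}+o(1))\frac{n^2}2$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Max can also profit from dominating vertices. He forces just enough of them to exclude $K_{s,t}$ from the rest of the graph, and he uses optional moves to build many disjoint stars. The stars prevent Min from making most pairs illegal by means of a few vertices of large degree.

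Throughout this section, $F$ is a complete multipartite graph whose two largest parts have sizes $s$ and $t$, with $t\ge s\ge2$, and $j$ is the number of other vertices. Thus the minimum degree of $F$ is $j+s$. Call $F$ {\em suitable} if at least one of the following holds:
\[
\text{(i) } j=0;\qquad\text{(ii) } s\ge j+2\text{ and }t\ge(2j+3)^2;\qquad\text{(iii) } s\ge13j.
\]
Let $m=\ceil{n^{1-1/s}}$ and $p=\floor{n/(4m)}$.

\begin{lemma}\label{lem:stars}
If $F$ is suitable, then Max can ensure that the final graph $G$ has a set $Z$ of $j$ dominating vertices such that $G-Z$ contains $p$ disjoint stars with $m$ leaves each.
\end{lemma}
\begin{proof}
Suppose first that $j\ge1$. In case (ii), Max uses $\Sigma(j,j+1,2j+2)$, which succeeds by Theorem~\ref{thm:book}. In case (iii), every vertex of $F$ lies in a copy of $K_{s,s}$, so $\Sigma(j,2j,\infty)$ succeeds by Theorem~\ref{thm:general}. In both cases $k>j$, so optional moves are allowed. If $j=0$, then let $Z=\emptyset$ and regard every turn as free; an edge at an isolated vertex is legal because $s\ge2$.

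Once $Z$ is a clique, Max spends every free turn on the stars until they are finished. He builds them one at a time, choosing each center and each leaf among the isolated vertices of $G'$.

Each edge that Min plays in $G'$ at an isolated vertex gives Max a free turn, since for $j\ge1$ its round ends with a promotion to level $1$. Hence, while the stars are unfinished, Min has played at most $pm+\binom j2+1$ such edges. These use at most two isolated vertices each, and the stars use at most $pm+p$. In total at most $3n/4+o(n)$ vertices have been used, so $G'$ still has at least two isolated vertices. Max therefore always has a legal way to continue, and the game cannot end before the stars are finished.
\end{proof}

\begin{theorem}\label{thm:lower}
If $F$ is suitable, then $\gmsat(F,K_n)=\Omega\bigl(n^{1+1/(2s^2)}\bigr)$. In particular, this holds for $K_{s,t}$ whenever $t\ge s\ge2$.
\end{theorem}
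\begin{proof}
Let $G$ and $Z$ be as in Lemma~\ref{lem:stars}. Let $G'=G-Z$ and $M=|E(G')|$, and measure degrees in $G'$. The graph $G'$ contains no $K_{s,t}$, since together with $Z$ such a subgraph would yield $F$.

Let $\epsilon=1/(20t)$ and $N=\floor{\epsilon n^{1/s}}$, and let $X$ be a set of $N$ vertices of largest degree in $G'$. Call a leaf of one of the stars {\em good} if it has at most $s-2$ neighbors in $X$.

\medskip
{\bf Step 1:} {\it At least $n/6$ leaves are good.}
The stars with centers in $X$ have at most $Nm\le2\epsilon n$ leaves. In any other star, at most $t-1$ leaves are adjacent to all of a given set of $s-1$ vertices of $X$, because they are also adjacent to the center. Such a star has at most $tN^{s-1}\le t\epsilon m$ leaves that are not good. In total, at most $2\epsilon n+t\epsilon n/4\le n/16$ leaves are not good. There are at least $n/4-m$ leaves, and the claim follows.

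\medskip
{\bf Step 2:} {\it Any two nonadjacent good leaves $x$ and $y$ are joined in $G'$ by a path of length $2$ or $3$ with no internal vertex in $X$.}
Since $G$ is $F$-saturated, $G+xy$ contains a copy $F'$ of $F$ that uses $xy$. In $F'$, the vertex $x$ has at least $j+s-1$ neighbors other than $y$. At most $j$ of these lie in $Z$, and at most $s-2$ lie in $X$. Hence $x$ has a neighbor $u\ne y$ in $F'$ outside $Z\cup X$. Similarly, $y$ has a neighbor $v\ne x$ in $F'$ outside $Z\cup X$.

If $u$ is not in the part of $F'$ containing $y$, then use the path $x,u,y$. If $v$ is not in the part containing $x$, then use $x,v,y$. Otherwise $u$ and $v$ lie in different parts, and we use $x,u,v,y$.

\medskip
{\bf Step 3:} {\it There are $O(M^2N^{-1/s})$ paths in $G'$ of length $2$ or $3$ with no internal vertex in $X$.}
List the vertices of $G'$ in nonincreasing order of degree, starting with $X$. For $a\ge0$, let $n_a=2^aN$, and let $V_a$ consist of the vertices in positions $n_a+1$ through $2n_a$. The sets $V_a$ partition $V(G')-X$, and $O(\log n)$ of them are nonempty. Each $V_a$ has at most $n_a$ vertices, all of degree at most $2M/n_a$.

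The number of such paths of length $2$ is at most $\sum_a n_a(2M/n_a)^2\le8M^2/N$. For length $3$, we classify paths by their middle edge. By~\eqref{eq:kst}, at most $tn_an_b^{1-1/s}+sn_b$ edges join $V_a$ to $V_b$. Summing over the nonempty classes, the number of such paths of length $3$ is at most
\[
\sum_{a\le b}\frac{4M^2}{n_an_b}\bigl(tn_an_b^{1-1/s}+sn_b\bigr)
=4M^2\sum_{a\le b}\Bigl(\frac{t}{n_b^{1/s}}+\frac{s}{n_a}\Bigr)
=O\Bigl(\frac{M^2}{N^{1/s}}+\frac{M^2\log n}{N}\Bigr).
\]
Since $s\ge2$ and $N$ has order $n^{1/s}$, both counts are $O(M^2N^{-1/s})$.

\medskip
By Step 1, there are $\Omega(n^2)$ pairs of good leaves. By Steps 2 and 3, there are at most $M+O(M^2N^{-1/s})$ such pairs. Hence $M=\Omega(nN^{1/(2s)})=\Omega(n^{1+1/(2s^2)})$.
\end{proof}

We can now combine the two bounds.

\begin{corollary}
Let $F$ be a complete multipartite graph with minimum degree $\delta$ whose two largest parts have sizes $s\ge\delta/2+1$ and $t\ge(\delta+1)^2$. There are constants $c,C>0$ such that for large $n$,
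\[
c\,n^{1+1/(2s^2)}\ \le\ \gmsat(F,K_n)\ \le\ C\,n^{2-1/(\floor{\delta/2}+1)}.
\]
In particular, for $q\ge2$ the game for the $q$-chromatic graph $K_{q-2}\vee K_{q,4q^2}$ lasts $\Omega(n^{1+1/(2q^2)})$ and $O(n^{2-1/q})$ moves.
\end{corollary}
\begin{proof}
With $j=\delta-s$, the hypotheses give $s\ge j+2$ and $2j+3\le\delta+1$. Thus $F$ is suitable, and Theorems~\ref{thm:upper} and~\ref{thm:lower} both apply. For the last statement, $\delta=2q-2$ and $s=q$.
\end{proof}

\end{document}
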